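\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tri}{\mathrm{tri}}
\renewcommand{\hat}[1]{\widehat{#1}}

\begin{document}

\title[Derived equivalences from doubling a vertex]{Derived equivalences
of Ginzburg algebras\\ from doubling a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Keller--Yang's theorem that the complete
Ginzburg dg algebras of a quiver with potential and of its mutation are
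derived equivalent. We construct a dg path algebra containing two copies
of the mutation vertex. Its two corner algebras are the two Ginzburg
algebras, one up to isomorphism and the other up to quasi-isomorphism.
The equivalence is given by the paths from one corner to the other.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and earlier proofs}
Derksen--Weyman--Zelevinsky \cite{DWZ} extended the quiver mutation of
Fomin--Zelevinsky \cite{FZ} to quivers with potential. Keller--Yang
\cite[Theorem~3.2]{KY} proved that this operation does not change the
derived category of the associated complete Ginzburg dg algebra
\cite{Ginzburg}. A Koszul dual approach is due to Kontsevich--Soibelman
\cite{KS}.

We know of three ways to obtain the equivalence. In \cite{KY}, a bimodule
is defined by explicit formulas, which are verified generator by
generator. The images of the simple modules are then computed from their
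resolutions. This gives an equivalence on finite-dimensional modules,
which is extended to all modules using a theorem of Artin--Rees type and
a Nakayama functor. The second way, due to Keller \cite{Keller11} for non
complete algebras, is to identify Ginzburg algebras with deformed
Calabi--Yau completions and to show that these are compatible with
derived Morita equivalences. Wu \cite{Wu} developed a relative
pseudocompact version of this theory, which covers the complete case. The
third way is Oppermann's \cite{Oppermann}. He proves a general rule for
the silting mutation of a (non complete) dg path algebra. Applied to a
Ginzburg algebra, it gives a dg quiver from which the mutated Ginzburg
algebra is obtained by cancelling surplus arrows. This last step is
short, but it rests on the general rule, which is the main theorem of
\cite{Oppermann}.

The proof given here uses no resolutions of simple modules, no duality,
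no Calabi--Yau completions and no general mutation rule. Its computations
are applications of the Leibniz rule to products of two arrows. We quote
only the basic Morita theory of dg algebras \cite{Keller94} and the
splitting theorem of \cite{DWZ}, which is needed to define the reduced
mutation in the first place.

\subsection{The case of a source and the idea of the proof}
Suppose first that $i$ is a source of a quiver $Q$, and let $Q'$ be
obtained by reversing the arrows $\alpha$ which leave $i$. Instead of
replacing $i$, let us keep it and add a new vertex $i'$. We also add an
arrow $\alpha^\star:t(\alpha)\to i'$ for each $\alpha$ and one arrow
$u:i\to i'$ of degree $-1$ with
\[
du=\sum_\alpha \alpha^\star\alpha .
\]
Call the resulting dg path algebra $E$ and put $e=1-e_{i'}$ and
$e'=1-e_i$. The corner algebras $eEe$ and $e'Ee'$ are the path algebras
of $Q$ and $Q'$. The bimodule $e'Ee$ gives the reflection equivalence of
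Bernstein--Gelfand--Ponomarev and Happel \cite{BGP}, \cite{Happel}.

For Ginzburg algebras and an arbitrary vertex $i$, we treat the incoming
arrows $\beta$ in the same way as the outgoing ones:
\[
\vcenter{\xymatrix@C=1.5cm@R=0.8cm{
 & i \ar[dr]^{\alpha} \ar@<0.6ex>@{-->}[dd]^{u} & \\
s(\beta) \ar[ur]^{\beta} & & t(\alpha) \ar[dl]^{\alpha^\star} \\
 & i' \ar[ul]^{\beta^\star} \ar@<0.6ex>@{-->}[uu]^{v} & }}
\qquad\qquad
\begin{aligned}
du&=\sum_\alpha\alpha^\star\alpha ,\\
dv&=\sum_\beta\beta\beta^\star .
\end{aligned}
\]
No other arrows are needed at $i$ or $i'$, because Ginzburg's generators
of negative degree at these vertices now appear as \emph{products}. For
the mutated algebra $\Gamma'$, they are $\alpha v$, $u\beta$ and $uv$.
For the original algebra $\Gamma$, they are $-v\alpha^\star$,
$-\beta^\star u$ and $-vu$. We obtain an isomorphism $\Gamma'\to e'Ee'$
and a quasi-isomorphism $eEe\to\Gamma$. To see that $e'Ee$ gives an
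equivalence, it is enough to sort paths by their first or last arrow. The
potential plays no part in this last step.

To our knowledge, the algebra $E$ and this factorization of the
generators are new. The comparison of the two corners is a dg analogue of
a theorem of Hu--Xi \cite{HuXi}, who show that a suitable exchange
sequence $X\to M\to Y$ makes the endomorphism rings of $M\oplus X$ and
$M\oplus Y$ derived equivalent. The device of keeping the old and the new
vertex side by side also occurs in Lusztig's reflections for quiver
varieties \cite{Lusztig}.

\subsection{Plan of the paper}
Section~\ref{s:prelim} contains the definitions and the proofs of two
known lemmas: a criterion for quasi-isomorphisms and the invariance of
Ginzburg algebras under reduction. The theorem is stated and proved in
section~\ref{s:equivalence}. In section~\ref{s:comparison}, we note that
the functor obtained is the one of \cite{KY}.

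\section{Preliminaries}\label{s:prelim}

\subsection{Complete dg path algebras}\label{ss:path}
We work over an arbitrary field $k$, and all quivers are finite. An arrow
$a$ goes from $s(a)$ to $t(a)$. Paths are composed from right to left, so
that $a=e_{t(a)}\,a\,e_{s(a)}$. For a graded quiver $Q$, let
$A=\hat{kQ}$ be the graded algebra whose component of degree $n$ consists
of all, possibly infinite, linear combinations of paths of degree $n$.
The combinations of paths of length at least $r$ form an ideal $\m^r$,
and these ideals define the topology. Since a path factors uniquely into
arrows, we have the following two facts.
\begin{itemize}
\item[(P1)] For each vertex $j$, we have
\[
e_j\m=\bigoplus_{t(a)=j}aA \qquad\mbox{and}\qquad
\m e_j=\bigoplus_{s(a)=j}Aa ,
\]
and multiplication by $a$ gives bijections $e_{s(a)}A\to aA$ and
$Ae_{t(a)}\to Aa$.
\item[(P2)] If there is no loop at $j$, then $(1-e_j)A(1-e_j)$ is the
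complete path algebra of a quiver on the remaining vertices. Its arrows
are the arrows not incident with $j$ and the products $ab$ of two arrows
with $s(a)=j=t(b)$.
\end{itemize}
In (P2), the two notions of length differ by a factor of at most $2$, so
they define the same topology. This familiar construction is called
vertex contraction in \cite{Fushimi}.

A \emph{complete dg path algebra} is an algebra $A=\hat{kQ}$ with a
continuous differential of degree $1$ which kills the $e_j$ and preserves
$\m$. A \emph{morphism} between two such algebras with the same vertices
is a continuous dg algebra homomorphism which fixes the $e_j$ and takes
$\m$ into $\m$. Continuous derivations and homomorphisms can be defined
by assigning to each arrow any element of $\m$ with the appropriate
degree, source and target. The identities $d^2=0$ and $fd=df$ hold as
soon as they hold on the arrows. We write $V_A$ for the complex
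$\m/\m^2$, which has the arrows as a basis. The following criterion is
standard.

\begin{lemma}\label{L:linear}
Let $f:A\to B$ be a morphism of complete dg path algebras. If the induced
map $V_A\to V_B$ is a quasi-isomorphism, then so is $f$.
\end{lemma}

\begin{proof}
The complex $\m^n/\m^{n+1}$ is the $n$-th tensor power of $\m/\m^2$ over
the semisimple algebra $\prod_j ke_j$. By the K\"unneth formula, $f$
induces quasi-isomorphisms between these subquotients. Thus the cone $K$
of $f$ has a filtration $K=K_0\supset K_1\supset\cdots$ with acyclic
subquotients, which is complete and separated in each degree. Given a
homogeneous cycle $z_0\in K$, choose inductively $y_n\in K_n$ such that
$z_{n+1}=z_n-dy_n$ lies in $K_{n+1}$. Then $z_0=d(\sum_n y_n)$.
\end{proof}

\subsection{Quivers with potential and their mutations}\label{ss:mutation}
The definitions are those of \cite{DWZ}. A \emph{potential} $W$ on an
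ungraded quiver $Q$ is a possibly infinite linear combination of cycles
of length at least $2$. For a path $p$, the element $\del_pW$ is obtained
by replacing each cycle $c$ with $\sum_{c=xpy}yx$. A
\emph{right-equivalence} is an isomorphism of complete path algebras
which fixes the vertices and takes one potential to the other, up to
rotation of cycles. It preserves the radical $\m$ and its powers.

The pair $(Q,W)$ is \emph{reduced} if $W\in\m^3$. It is \emph{trivial} if
$W$ is a combination of $2$-cycles and the $\del_aW$, where $a$ runs
through the arrows, span the space of arrows. The splitting theorem
\cite[Theorem~4.6]{DWZ} states that if $Q$ has no loops, then $(Q,W)$ is
right-equivalent to a direct sum
\[
(Q_\red,W_\red)\oplus(Q_\tri,W_\tri)
\]
of a reduced and a trivial pair, each unique up to right-equivalence.
Here the direct sum has the same vertices as its summands, the disjoint
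union of their arrows and the sum of their potentials. The first summand
is the \emph{reduced part} of $(Q,W)$.

Fix a vertex $i$ and suppose that
\begin{itemize}
\item[(c1)] there are no loops in $Q$,
\item[(c2)] no $2$-cycle of $Q$ passes through $i$,
\item[(c3)] each cycle occurring in $W$ is based at a vertex other than
$i$.
\end{itemize}
Given (c1), one can achieve (c3) by rotating cycles. \emph{From now on,
$\alpha$ runs through the arrows of $Q$ with source $i$, $\beta$ through
those with target $i$, and $\gamma$ through the remaining ones.} The
quiver $Q'$ has the same vertices as $Q$ and the arrows
\[
\gamma,\qquad \alpha^\star:t(\alpha)\to i,\qquad
\beta^\star:i\to s(\beta),\qquad [\alpha\beta]:s(\beta)\to t(\alpha).
\]
It has no loops, by (c1) and (c2). Let $[W]$ be the result of
substituting $[\alpha\beta]$ for each factor $\alpha\beta$ in $W$, and
put
\[
W'=[W]+\sum_{\alpha,\beta}[\alpha\beta]\beta^\star\alpha^\star .
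\]
We write $\tilde\mu_i(Q,W)=(Q',W')$. Its reduced part is the
\emph{mutation} $\mu_i(Q,W)$.

\subsection{Ginzburg dg algebras}\label{ss:ginzburg}
The \emph{complete Ginzburg dg algebra} $\hat\Gamma(Q,W)$, see
\cite{Ginzburg} and \cite{KY}, is the complete dg path algebra generated
by the arrows $a$ of $Q$ in degree $0$, arrows $a^*:t(a)\to s(a)$ in
degree $-1$ and a loop $t_j$ in degree $-2$ at each vertex $j$, with
\[
da=0,\qquad da^*=\del_aW,\qquad dt_j=e_j\Big(\sum_a[a,a^*]\Big)e_j .
\]
The next lemma is needed only for part b) of the theorem. It combines
Lemmas~2.9 and 2.10 of \cite{KY}. The two maps in its proof are taken
from there, and we include the verifications.

\begin{lemma}\label{L:reduction}
If $Q$ has no loops, there is a morphism
$\hat\Gamma(Q,W)\to\hat\Gamma(Q_\red,W_\red)$ which is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $(\bar Q,\bar W)$ be the direct sum given by the splitting theorem.
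We identify $\hat{kQ}$ with $\hat{k\bar Q}$ by a right-equivalence.
Rotating cycles does not affect the derivatives with respect to arrows,
so we may assume that $W=\bar W$. Expand each arrow $b$ of $\bar Q$ in
the paths of $Q$, say $b=\sum_p\lambda_{b,p}\,p$. Let
$\psi:\hat\Gamma(Q,W)\to\hat\Gamma(\bar Q,\bar W)$ be the continuous
homomorphism which is the identity on $\hat{kQ}$ and on the $t_j$ and
satisfies
\[
\psi(a^*)=\sum_{b,p}\lambda_{b,p}\sum_{p=xay}y\,b^*x .
\]
An occurrence of $a$ in the expansion of a cycle of $\bar Q$ consists of
an occurrence of some $b$ in the cycle and an occurrence of $a$ in the
expansion of $b$. Hence
\[
\del_aW=\sum_{b,p}\lambda_{b,p}\sum_{p=xay}y\,(\del_b\bar W)\,x
=d\psi(a^*).
\]
For each path $p$, the sum $\sum_a\sum_{p=xay}[a,yb^*x]$ telescopes to
$[p,b^*]$. Therefore $\sum_a[a,\psi(a^*)]=\sum_b[b,b^*]$, and $\psi$
commutes with $d$. The map induced on $\m/\m^2$ is bijective in degrees
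$0$ and $-2$, and in degree $-1$ it is given by the invertible matrix
$(\lambda_{b,a})$. So $\psi$ is a quasi-isomorphism by
Lemma~\ref{L:linear}.

Killing $b$ and $b^*$ for all arrows $b$ of $Q_\tri$ defines a morphism
from $\hat\Gamma(\bar Q,\bar W)$ to $\hat\Gamma(Q_\red,W_\red)$. On
$\m/\m^2$, it is surjective and its kernel has these $b$ and $b^*$ as a
basis. The differential $b^*\mapsto\del_bW_\tri$ of this two-term complex
is a surjection between spaces of the same dimension. So the kernel is
acyclic and Lemma~\ref{L:linear} applies again.
\end{proof}

\subsection{Derived categories}\label{ss:derived}
For a dg algebra $A$, we write $\cd(A)$ for the derived category of right
dg modules, $\per(A)$ for the thick subcategory generated by $A$, and
$\cd_{fd}(A)$ for the full subcategory of dg modules whose total homology
is finite-dimensional. The complex $\cHom_A(M,N)$ of graded $A$-linear
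maps has the differential $df=d\circ f-(-1)^{|f|}f\circ d$. We use two
basic results from \cite[sections~4.2, 5.3 and 6.1]{Keller94}.
\begin{itemize}
\item[(D1)] Let $X$ be a dg $A$-$B$-bimodule. Suppose that, as a right dg
module, $X$ is cofibrant and generates $\per(B)$ as a thick subcategory.
If the left action $A\to\cHom_B(X,X)$ is a quasi-isomorphism, then
$?\lten_AX:\cd(A)\to\cd(B)$ is a triangle equivalence. In particular,
each quasi-isomorphism $A\to B$ gives an equivalence $?\lten_AB$.
\item[(D2)] The objects of $\per(A)$ are exactly the compact objects of
$\cd(A)$.
\end{itemize}
Direct summands of $B$ are cofibrant, and cofibrancy is preserved by
finite sums and mapping cones. These are the only examples we need.

By (D2), any triangle equivalence $\cd(A)\to\cd(B)$ restricts to an
equivalence $\per(A)\to\per(B)$. It then also restricts to an equivalence
$\cd_{fd}(A)\to\cd_{fd}(B)$, because $M$ lies in $\cd_{fd}$ if and only
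if $\bigoplus_n\Hom(P,\Sigma^nM)$ is finite-dimensional for all perfect
$P$.

\section{The derived equivalence}\label{s:equivalence}

\subsection{The statement}
Let $(Q,W)$ and $i$ satisfy (c1), (c2) and (c3), and let
$(Q',W')=\tilde\mu_i(Q,W)$. Put $\Gamma=\hat\Gamma(Q,W)$,
$\Gamma'=\hat\Gamma(Q',W')$, $P_j=e_j\Gamma$ and $P'_j=e_j\Gamma'$.

\begin{theorem}[Keller--Yang]\label{T:main}
\leavevmode
\begin{itemize}
\item[a)] There exists a triangle equivalence
$F:\cd(\Gamma')\to\cd(\Gamma)$ such that $FP'_j\cong P_j$ for $j\neq i$
and $FP'_i$ is isomorphic to the cone of the map
\[
P_i\longrightarrow\bigoplus_\alpha P_{t(\alpha)},\qquad
x\mapsto(\alpha x)_\alpha .
\]
It induces equivalences $\per(\Gamma')\to\per(\Gamma)$ and
$\cd_{fd}(\Gamma')\to\cd_{fd}(\Gamma)$.
\item[b)] Put $\Gamma_\red=\hat\Gamma(Q_\red,W_\red)$ and
$\Gamma'_\red=\hat\Gamma(\mu_i(Q,W))$. Then $F$ gives rise to a triangle
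equivalence $F_\red:\cd(\Gamma'_\red)\to\cd(\Gamma_\red)$, which again
induces equivalences between the subcategories $\per$ and between the
subcategories $\cd_{fd}$.
\end{itemize}
\end{theorem}

The assertions on subcategories are automatic by
section~\ref{ss:derived}. Part b) follows from a): by
Lemma~\ref{L:reduction} and (D1), we have equivalences
$\cd(\Gamma)\to\cd(\Gamma_\red)$ and $\cd(\Gamma')\to\cd(\Gamma'_\red)$,
and we transport $F$ along them. It remains to construct $F$.

\subsection{A dg algebra with two corners}\label{ss:E}
We rename the vertex $i$ of $Q'$ as $i'$ and reserve the letter $j$ for
the vertices other than $i$ and $i'$. Put
$w_{\alpha\beta}=\del_{\alpha\beta}W$. This element lies in $\m$ by (c2).
By (c1) and (c3), the arrows $\alpha$ and $\beta$ occur in $W$ only
inside factors $\alpha\beta$. Thus
\begin{equation}\label{eq:w}
\del_\alpha W=\sum_\beta\beta\,w_{\alpha\beta},\qquad
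\del_\beta W=\sum_\alpha w_{\alpha\beta}\,\alpha .
\end{equation}

Enlarge $Q$, placed in degree $0$, by the vertex $i'$ and the following
arrows:
\begin{itemize}
\item $\alpha^\star:t(\alpha)\to i'$ and $\beta^\star:i'\to s(\beta)$ in
degree $0$;
\item $u:i\to i'$, $v:i'\to i$, $\gamma^*:t(\gamma)\to s(\gamma)$ and
$r_{\alpha\beta}:t(\alpha)\to s(\beta)$ in degree $-1$;
\item a loop $t_j$ in degree $-2$ at each vertex $j\neq i,i'$.
\end{itemize}
Let $E$ be the complete path algebra of this graded quiver. Let $d$ be
its continuous derivation of degree $1$ which vanishes in degree $0$ and
satisfies
\begin{gather*}
du=\sum_\alpha\alpha^\star\alpha,\qquad
dv=\sum_\beta\beta\beta^\star,\qquad
d\gamma^*=\del_\gamma W,\qquad
dr_{\alpha\beta}=w_{\alpha\beta}+\beta^\star\alpha^\star,\\
dt_j=e_j\Big(\sum_\gamma[\gamma,\gamma^*]
+\sum_{\alpha,\beta}(\alpha\beta\,r_{\alpha\beta}-r_{\alpha\beta}\,\alpha\beta)
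+\sum_\beta\beta^\star u\beta-\sum_\alpha\alpha v\alpha^\star\Big)e_j .
\end{gather*}
We put
\[
e=1-e_{i'},\qquad e'=1-e_i,\qquad C=eEe,\qquad C'=e'Ee' .
\]

\begin{proposition}\label{P:corners}
\leavevmode
\begin{itemize}
\item[a)] We have $d^2=0$, and there is an isomorphism of dg algebras
$\iota:\Gamma'\to C'$ which fixes the vertices.
\item[b)] There is a quasi-isomorphism of dg algebras $\pi:C\to\Gamma$
which fixes the vertices and the arrows of $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
a) The arrows entering $i$ are $v$ and the $\beta$. Those leaving $i$ are
$u$ and the $\alpha$. So by (P2), we obtain an isomorphism of graded
topological algebras $\iota:\Gamma'\to C'$ by fixing $\gamma$,
$\gamma^*$, $\alpha^\star$, $\beta^\star$, $t_j$ and sending
\[
[\alpha\beta]^*\mapsto r_{\alpha\beta},\quad
[\alpha\beta]\mapsto\alpha\beta,\quad
\alpha^{\star*}\mapsto\alpha v,\quad
\beta^{\star*}\mapsto u\beta,\quad
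t_{i'}\mapsto uv .
\]
It takes $\del_\gamma[W]$ to $\del_\gamma W$ and
$\del_{[\alpha\beta]}[W]$ to $w_{\alpha\beta}$. Hence our formulas for
$d\gamma^*$, $dr_{\alpha\beta}$ and $dt_j$ are the images under $\iota$
of the formulas defining $d\gamma^*$, $d[\alpha\beta]^*$ and $dt_j$ in
$\Gamma'$. For the other generators of negative degree, the Leibniz rule
gives
\begin{align*}
d(\alpha v)&=\sum_\beta(\alpha\beta)\beta^\star
 =\iota(\del_{\alpha^\star}W'),\\
d(u\beta)&=\sum_\alpha\alpha^\star(\alpha\beta)
 =\iota(\del_{\beta^\star}W'),\\
d(uv)&=\sum_\alpha\alpha^\star(\alpha v)-\sum_\beta(u\beta)\beta^\star
 =\iota(dt_{i'}).
\end{align*}
Thus $\iota$ commutes with $d$. In particular, $d^2t_j$ vanishes in $E$
because it vanishes in $\Gamma'$. On the other arrows of $E$, the map
$d^2$ vanishes for degree reasons.

b) The arrows entering $i'$ are $u$ and the $\alpha^\star$. Those leaving
$i'$ are $v$ and the $\beta^\star$. So by (P2), $C$ is the complete dg
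path algebra on the arrows $\alpha$, $\beta$, $\gamma$, $\gamma^*$, $t_j$
together with $r_{\alpha\beta}$, $\beta^\star\alpha^\star$,
$v\alpha^\star$, $\beta^\star u$ and $vu$. Let $\pi$ fix the arrows of
the first list and send
\[
r_{\alpha\beta}\mapsto0,\quad
\beta^\star\alpha^\star\mapsto-w_{\alpha\beta},\quad
v\alpha^\star\mapsto-\alpha^*,\quad
\beta^\star u\mapsto-\beta^*,\quad
vu\mapsto-t_i .
\]
Clearly $\pi$ commutes with $d$ on $\gamma^*$ and on $r_{\alpha\beta}$.
Using \eqref{eq:w}, we find that it sends
\begin{align*}
d(v\alpha^\star)=\sum_\beta\beta(\beta^\star\alpha^\star)
 &\ \longmapsto\ -\del_\alpha W=d(-\alpha^*),\\
d(\beta^\star u)=\sum_\alpha(\beta^\star\alpha^\star)\alpha
 &\ \longmapsto\ -\del_\beta W=d(-\beta^*),\\
d(vu)=\sum_\beta\beta(\beta^\star u)-\sum_\alpha(v\alpha^\star)\alpha
 &\ \longmapsto\ -\sum_\beta\beta\beta^*+\sum_\alpha\alpha^*\alpha=d(-t_i).
\end{align*}
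Finally, we have
\[
\pi(dt_j)=e_j\Big(\sum_\gamma[\gamma,\gamma^*]-\sum_\beta\beta^*\beta
+\sum_\alpha\alpha\alpha^*\Big)e_j ,
\]
which is the differential of $t_j$ in $\Gamma$. So $\pi$ is a morphism.

Since $w_{\alpha\beta}$ involves only arrows of $Q$, we still have a
basis of $V_C$ after replacing each arrow $\beta^\star\alpha^\star$ of
$C$ with the class of
$dr_{\alpha\beta}=w_{\alpha\beta}+\beta^\star\alpha^\star$. The map $\pi$
kills the $r_{\alpha\beta}$ and the $dr_{\alpha\beta}$. Up to sign, it
takes the other basis vectors bijectively to the arrows of $\Gamma$.
Hence $V_C\to V_\Gamma$ is surjective with acyclic kernel, and $\pi$ is a
quasi-isomorphism by Lemma~\ref{L:linear}.
\end{proof}

\subsection{The equivalence between the corners}\label{ss:corners}
Consider the dg $C'$-$C$-bimodule $X=e'Ee$. It contains neither $e_{i'}$
nor $e_i$. Hence (P1) gives decompositions of graded spaces
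\begin{equation}\label{eq:sort}
e_{i'}X=uC\oplus\bigoplus_\alpha\alpha^\star C,\qquad\qquad
Xe_i=C'u\oplus\bigoplus_\alpha C'\alpha .
\end{equation}
For $j\neq i,i'$, and in particular for $j=t(\alpha)$, we have
$e_jX=e_jC$ and $Xe_j=C'e_j$.

\begin{proposition}\label{P:tilting}
\leavevmode
\begin{itemize}
\item[a)] The dg $C$-module $e_{i'}X$ is isomorphic to the cone of the
map $e_iC\to\bigoplus_\alpha e_{t(\alpha)}C$ taking $x$ to
$(\alpha x)_\alpha$.
\item[b)] The functor $?\lten_{C'}X:\cd(C')\to\cd(C)$ is a triangle
equivalence.
\end{itemize}
\end{proposition}

\begin{proof}
a) This follows from the first decomposition in \eqref{eq:sort} and the
formula
\[
d\Big(ux+\sum_\alpha\alpha^\star x_\alpha\Big)
=-u\,dx+\sum_\alpha\alpha^\star(\alpha x+dx_\alpha).
\]

b) By a), the right dg module $X=e_{i'}X\oplus\bigoplus_je_jC$ is
cofibrant and perfect, and the thick subcategory it generates contains
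$e_iC$. So $X$ generates $\per(C)$. By (D1), it remains to show that the
left action $C'\to\cHom_C(X,X)$ is a quasi-isomorphism. This map is the
direct sum of the isomorphisms
\[
C'e_j=Xe_j\longrightarrow\cHom_C(e_jC,X)
\]
and of the map $\lambda:C'e_{i'}\to\cHom_C(e_{i'}X,X)$ given by left
multiplication.

By the first decomposition in \eqref{eq:sort}, a graded $C$-linear map
$f:e_{i'}X\to X$ amounts to an arbitrary choice of elements
$f(u)\in Xe_i$ and $f(\alpha^\star)\in Xe_{t(\alpha)}=C'e_{t(\alpha)}$.
By the second decomposition, these can be written uniquely as
\[
f(u)=yu+\sum_\alpha z_\alpha\alpha,\qquad
f(\alpha^\star)=y\alpha^\star+x_\alpha ,
\]
with $y\in C'e_{i'}$ and $x_\alpha,z_\alpha\in C'e_{t(\alpha)}$. We
identify $f$ with the triple $(y,x,z)$, where $x=(x_\alpha)$ and
$z=(z_\alpha)$. Then $\lambda(y)=(y,0,0)$. If $f$ has degree $n$, then so
has $y$, and
\begin{align*}
(df)(u)&=d(f(u))-(-1)^n\sum_\alpha f(\alpha^\star)\alpha
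=(dy)u+\sum_\alpha\big(dz_\alpha-(-1)^nx_\alpha\big)\alpha ,\\
(df)(\alpha^\star)&=(dy)\alpha^\star+dx_\alpha .
\end{align*}
In other words,
\[
d(y,x,z)=(dy,\ dx,\ dz-(-1)^nx).
\]
So $\lambda$ is the inclusion of a direct summand, with complement the
subcomplex of triples $(0,x,z)$. This complement is acyclic, since a
cycle $(0,x,z)$ of degree $n$ is the boundary of $(0,(-1)^nz,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Identify $\Gamma'$ with $C'$ via $\iota$, and let $F$ be the composition
\[
\cd(\Gamma')\xrightarrow{\ ?\lten_{C'}X\ }\cd(C)
\xrightarrow{\ ?\lten_C\Gamma\ }\cd(\Gamma),
\]
where $C$ acts on $\Gamma$ via $\pi$. The first functor is an equivalence
by Proposition~\ref{P:tilting}~b), and the second by
Proposition~\ref{P:corners}~b) and (D1). For $j\neq i,i'$, we have
$F(e_j\Gamma')\cong e_jC\ten_C\Gamma=P_j$. At the mutation vertex, we
have $F(e_{i'}\Gamma')\cong e_{i'}X\ten_C\Gamma$. By
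Proposition~\ref{P:tilting}~a) and the equality $\pi(\alpha)=\alpha$,
this is the required cone.
\end{proof}

\section{Comparison with the original construction}\label{s:comparison}

Since $X$ is cofibrant over $C$, the functor $F$ is the derived tensor
product with the $\Gamma'$-$\Gamma$-bimodule $T=X\ten_C\Gamma$. As a
right module, its summand $e_{i'}T$ is generated by $u\ten1$ and the
$\alpha^\star\ten1$, which we abbreviate to $u$ and $\alpha^\star$. To
let an element of $\Gamma'$ act on them, we multiply in $E$ and apply
$\pi$. For arrows $\alpha$ and $\rho$ with source $i$, this gives
\begin{align*}
\beta^\star\cdot u&=-\beta^*, &
\alpha^{\star*}\cdot u&=-\alpha t_i, &
t_{i'}\cdot u&=-ut_i,\\
\beta^\star\cdot\rho^\star&=-\del_{\rho\beta}W, &
\alpha^{\star*}\cdot\rho^\star&=-\alpha\rho^*, &
t_{i'}\cdot\rho^\star&=-u\rho^* .
\end{align*}
On the summands $P_j$, the generators $\beta^{\star*}$, $[\alpha\beta]$
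and $[\alpha\beta]^*$ act as left multiplication by $u\beta$,
$\alpha\beta$ and $0$. Each of $\alpha^\star$, $\gamma$, $\gamma^*$ and
$t_j$ acts as left multiplication by itself. If we write $e_{\Sigma i}$
for $u$ and $e_\alpha$ for $\alpha^\star$, these are exactly the formulas
which define the bimodule in \cite[section~3]{KY}, signs included. Thus
$F$ is the functor constructed by Keller--Yang.

\end{document}
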